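\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\conc}{{}^\frown}
\newcommand*{\RCA}{\mathbf{RCA}}
\newcommand*{\ACA}{\mathbf{ACA}}
\newcommand*{\ATR}{\mathbf{ATR}}
\newcommand*{\WWO}{\mathbf{WWO}}

\title{Weak well orders via games and simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Manca have shown over $\RCA_0$ that arithmetic transfinite recursion holds precisely if every weak well order is a well order. We give a short new proof. In one direction, a cut-and-choose game replaces Hausdorff ranks and Cantor normal forms. In the other, we obtain transfinite recursion directly from a self-embedding, with no appeal to Shore's theorem on Fra\"iss\'e's conjecture.
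\end{abstract}

\maketitle

\section{Introduction}

An embedding of a well order into itself cannot move any point downwards. Among countable linear orders, this familiar property characterizes the well founded ones, and one may ask which axioms are needed to prove it. The question belongs to reverse mathematics, for which our reference is S.~Simpson's book~\cite{simpson}. In particular, all orders and graphs below are countable. A.~Freund and D.~Manca~\cite{FM} have answered the question in terms of the following notion.

\begin{definition}
A linear order $X$ is a weak well order if there are no initial segments $I_0\subsetneq I\subseteq X$ such that $I$ embeds into~$I_0$. We write $\WWO$ for the statement that every weak well order is a well order.
\end{definition}

By \cite[Theorem~3.5]{FM}, the principle $\WWO$ is equivalent to arithmetic transfinite recursion over~$\RCA_0$. Our aim is a simpler proof of this equivalence, which appears as Theorem~\ref{thm:main} below. It will be convenient to say that a \emph{left shift} of $X$ is an embedding $f:X\to X$ with $f(x)<x$ for some~$x$. An interval is any convex suborder.

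\begin{lemma}[$\RCA_0$]\label{lem:shift}
If an interval of $X$ has a left shift, then so has~$X$. Moreover, $X$ is a weak well order precisely if it has no left shift.
\end{lemma}
\begin{proof}
For the first claim, extend the given map by the identity. An embedding $I\to I_0$ as in the definition is a left shift of the interval~$I$, since it lowers the points of~$I\setminus I_0$. Conversely, an embedding $f:X\to X$ with $f(x)<x$ maps $\{y\,|\,y\leq x\}$ into $\{y\,|\,y<x\}$.
\end{proof}

So $\WWO$ says that every ill founded linear order has a left shift. The central examples will be sums $\sum_{n\in\omega^*}A_n=\ldots+A_2+A_1+A_0$ of non-empty well orders.

Let us recall how the argument in~\cite{FM} proceeds. To prove $\WWO$ in $\ATR_0$, it starts from P.~Clote's theorem on Hausdorff ranks~\cite{clote} and builds Cantor normal forms by recursion on the rank. The reversal first reaches $\ACA_0$, through an analysis of ordinal exponentiation and a theorem of J.-Y.~Girard~\cite{girard} and J.~Hirst~\cite{hirst}. It then derives Fra\"iss\'e's conjecture for indecomposable well orders. The step from there to transfinite recursion is supplied by R.~Shore~\cite[Corollary~2.16]{shore}. We know of no other proof of the equivalence.

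The present proof uses none of these theorems and involves no ordinal arithmetic. In Section~\ref{sect:game}, one game shows that an ill founded order contains either a copy of $\QQ$ or an interval that is an $\omega^*$-sum of well orders. In both cases, a left shift is easy to find. Section~\ref{sect:sim} derives arithmetic comprehension from $\WWO$ and shows that left shifts allow us to compare the vertices of a well founded graph. The main new step comes in Section~\ref{sect:truth}. There we apply these comparisons to a graph of finite attempts at a truth assignment, and conclude that this graph cannot be well founded. An infinite path then yields the set that transfinite recursion asks for.

Beyond elementary facts about the systems involved, we rely on three textbook results, none of which concerns embeddings.
\begin{enumerate}[label=(\Alph*)]
\item $\ATR_0$ proves open determinacy: if two players alternately choose natural numbers, and a specified player wins precisely when some finite part of the play lies in a given set, then one of them has a winning strategy (J.~Steel~\cite{steel}, see \cite[Theorem~V.8.2]{simpson}).
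\item Over $\RCA_0$, arithmetic comprehension holds if the range of every injection $g:\NN\to\NN$ exists \cite[Lemma~III.1.3]{simpson}.
\item $\ACA_0$ proves that the Kleene--Brouwer order on a tree without infinite branches is a well order \cite[Lemma~V.1.3]{simpson}.
\end{enumerate}
Ideas that we borrow from earlier work are credited where they occur.

\section{A game on linear orders}\label{sect:game}

In this section, we prove $\WWO$ in $\ATR_0$. We use a version of the perfect set game of M.~Davis~\cite{davis}. The link between perfect sets and cuts in linear orders over $\ATR_0$ goes back to Clote~\cite{clote}.

\begin{proposition}[$\ATR_0$]\label{prop:dichotomy}
Let $X$ be an ill founded linear order. Then $\QQ$ embeds into~$X$, or there is a sequence $x_0>x_1>\ldots$ in $X$ such that each interval $[x_{n+1},x_n)$ is well founded.
\end{proposition}
\begin{proof}
Two players, Cut and Choose, shrink an interval $I$ that is initially equal to~$X$. In each round, Cut must name a point $c\in I$. Then Choose replaces $I$ by its left part $\{y\in I\,|\,y<c\}$ or by its right part $\{y\in I\,|\,y>c\}$. Choose wins if Cut ever fails to name a point of the current interval. The game is determined by~(A).

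Assume that Cut has a winning strategy. Let $c_s$ be the point that it names after the choices $s\in 2^{<\omega}$, where $0$ stands for left and $1$ for right. We have $c_{s0t}<c_s<c_{s1t}$ for all $s$ and~$t$, so these points form a copy of~$\QQ$.

Now fix a winning strategy for Choose. A position is a finite sequence $p$ of legal moves that Cut makes against this strategy, and $I_p$ is the resulting interval. The tree of positions has no infinite branch. Hence any non-empty set of positions has an element that is maximal with respect to extension. Put
\begin{equation*}
U_p=\{c\in I_p\,|\,\text{at $p$, the strategy answers $c$ by keeping the right part}\}.
\end{equation*}
We call $p$ critical if $U_p$ is a non-empty final segment of $I_p$ that has no least element. This is an arithmetic condition.

\begin{claim}
If $I_p$ is ill founded, then some position $q\supseteq p$ is critical.
\end{claim}
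{\renewcommand{\qedsymbol}{$\diamond$}
\begin{proof}[Proof of the claim]
Take $y_0>y_1>\ldots$ in $I_p$. Let $q\supseteq p$ be maximal such that $I_q$ contains almost all~$y_n$. For any $c\in I_q$, almost all $y_n$ lie on one side of~$c$. By maximality, the strategy keeps the other side. This means that $U_q$ consists of those $c\in I_q$ that lie above some~$y_n$. So $q$ is critical.
\end{proof}}

\noindent As $X$ is ill founded, there is a critical position. Let $p$ be a maximal one. For $c\in U_p$, the claim shows that $I_{p\conc c}=\{y\in U_p\,|\,y>c\}$ is well founded. Hence any descending sequence in $U_p$ is as required.
\end{proof}

The second alternative is covered by the next result. The choice of $h$ in its proof follows a step in the proof of \cite[Theorem~2.4]{FM}.

\begin{lemma}[$\ATR_0$]\label{lem:sum}
Any sum $\sum_{n\in\omega^*}A_n$ of non-empty well orders has a left shift.
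\end{lemma}
\begin{proof}
We compare all summands at once, in the usual way. By recursion along the well order $W=A_0+A_1+\ldots$, define
\begin{equation*}
\pi(x)=\min\big(W\setminus\{\pi(y)\,|\,y\in A_n\text{ and }y<x\}\big)\quad\text{for }x\in A_n.
\end{equation*}
Transfinite induction shows that $\pi(x)$ exists and is at most~$x$. Thus $\pi$ maps $A_n$ isomorphically onto a proper initial segment $\{w\in W\,|\,w<w_n\}$. Whenever we have $w_n\leq w_m$, this gives an embedding $A_n\to A_m$, uniformly in $n$ and~$m$.

Since $W$ is well founded, only finitely many $n$ satisfy $w_m<w_n$ for all $m>n$. Let $J$ exceed them. Any $n\geq J$ admits an $m>n$ with $w_n\leq w_m$, and by iteration it admits infinitely many. So there is a strictly increasing $h$ with $n<h(n)$ and $w_n\leq w_{h(n)}$ for all $n\geq J$. The embeddings $A_n\to A_{h(n)}$ combine into a left shift of the interval $\ldots+A_{J+1}+A_J$. We conclude by Lemma~\ref{lem:shift}.
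\end{proof}

\begin{theorem}[$\ATR_0$]\label{thm:forward}
Every ill founded linear order $X$ has a left shift.
\end{theorem}
\begin{proof}
If $X$ contains a copy of~$\QQ$, pick a point $c$ of this copy. Like any countable linear order, $X$ embeds into the part of the copy that lies below~$c$. This embedding is a left shift. Otherwise, Proposition~\ref{prop:dichotomy} provides an interval $\sum_{n\in\omega^*}[x_{n+1},x_n)$ to which Lemmas~\ref{lem:sum} and~\ref{lem:shift} apply.
\end{proof}

\section{From left shifts to simulations}\label{sect:sim}

We now draw two consequences from $\WWO$. Both rest on the following observation, which is available in~$\RCA_0$. Let $f$ be a left shift of a sum $\sum_{n\in\omega^*}A_n$ of well orders, with $f(x)<x$, and let $n_k$ be the index of the summand that contains~$f^k(x)$. Then
\begin{equation}\label{eq:unbounded}
\text{the sequence $n_0\leq n_1\leq\ldots$ is unbounded.}
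\end{equation}
Indeed, a bounded sequence of indices would be eventually constant, so that a tail of $x>f(x)>f^2(x)>\ldots$ would lie in a single summand.

The first consequence is \cite[Corollary~3.3]{FM}. We prove it directly, using the true stages of J.~Dekker~\cite{dekker}. R.~Downey and S.~Lempp~\cite{DL} have obtained a related reversal for non-trivial self-embeddings.

\begin{proposition}[$\RCA_0$]\label{prop:aca}
The principle $\WWO$ implies arithmetic comprehension.
\end{proposition}
\begin{proof}
In view of~(B), we consider an injection $g:\NN\to\NN$. Call $n$ true if we have $g(s)>g(n)$ for all $s>n$. There are arbitrarily large true numbers, as $g$ attains a minimum on each final segment of~$\NN$. The suborder
\begin{equation*}
A_n=\{s\geq n\,|\,g(u)>g(n)\text{ for all $u$ with }n<u\leq s\}
\end{equation*}
of $\NN$ contains~$n$, and it is infinite precisely if $n$ is true. By $\WWO$, the ill founded order $\sum_{n\in\omega^*}A_n$ has a left shift~$f$. Take $x$ and $n_k$ as in~\eqref{eq:unbounded}.

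Fix a true $t>n_0$ and an $m$ with $n_m>t$. The infinite summand $A_t$ lies between $f^m(x)$ and~$x$. Applying~$f^k$, we see that there are infinitely many points between $f^{k+m}(x)$ and~$f^k(x)$. It follows that $[n_k,n_{k+m}]$ contains a true number for every~$k$. For otherwise, $\Sigma^0_1$-bounding would show that the summands with these indices have a finite union.

Given $y\in\NN$, search for a $k$ such that $g(n)>y$ holds for all $n\in[n_k,n_{k+m}]$. The search succeeds by~\eqref{eq:unbounded}, since only finitely many $n$ have $g(n)\leq y$. As some $n$ in this interval is true, we get $g(s)>y$ for all $s>n_{k+m}$. So $y$ is a value of $g$ precisely if it is among $g(0),\ldots,g(n_{k+m})$. Hence the range exists by $\Delta^0_1$-comprehension.
\end{proof}

For the second consequence, consider a directed graph with edge relation~$\to$. We call it well founded if it has no infinite path $v_0\to v_1\to\ldots$. In $\ACA_0$ we cannot assign ordinal ranks to the vertices, but the following standard notion serves as a substitute for the relation `the rank of $u$ is at most that of~$v$'.

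\begin{definition}
A binary relation $R$ on the vertices is a simulation if, whenever we have $u\mathrel Rv$ and $u\to u'$, there is an edge $v\to v'$ with $u'\mathrel Rv'$.
\end{definition}

To obtain simulations from embeddings, we repeat each edge infinitely often. This device is familiar from A.~Montalb\'an's linearization of signed trees~\cite{montalban}.

\begin{proposition}[$\ACA_0+\WWO$]\label{prop:sim}
For any vertices $r_0,r_1,\ldots$ of a well founded graph, there are a simulation $R$ and a number $J$ such that each $n\geq J$ satisfies $r_n\mathrel Rr_m$ for infinitely many~$m$.
\end{proposition}
\begin{proof}
Let $e(0),e(1),\ldots$ list every vertex infinitely often. A walk is a sequence $\sigma=\langle n,i_1,\ldots,i_l\rangle$ with $l\geq 0$ and $r_n\to e(i_1)\to\ldots\to e(i_l)$. We write $v(\sigma)$ for the last vertex on this path. For a non-empty sequence~$\sigma$, equip
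\begin{equation*}
B_\sigma=\{\rho\conc i\,|\,\text{$\rho\supseteq\sigma$ is a walk and $i\in\NN$}\}
\end{equation*}
with the Kleene--Brouwer order. This is a well order by~(C). It is empty if $\sigma$ is no walk. If $\sigma$ is a walk, we have
\begin{equation}\label{eq:blocks}
B_\sigma=\sum_{i\in\omega}\big(B_{\sigma\conc i}+\{\sigma\conc i\}\big),
\end{equation}
so that $B_\sigma$ is non-empty and has no largest element.

By $\WWO$, the order $\sum_{n\in\omega^*}B_{\langle n\rangle}$ has a left shift~$f$. For walks $\sigma$ and~$\tau$, write $\sigma\lhd\tau$ if some iterate $f^k$ maps a non-empty final segment of $B_\sigma$ into~$B_\tau$. We put
\begin{equation*}
R=\{(v(\sigma),v(\tau))\,|\,\sigma\lhd\tau\}.
\end{equation*}

To see that $R$ is a simulation, assume that $f^k$ witnesses $\sigma\lhd\tau$ and that we have $v(\sigma)\to u$. Pick an $i$ with $e(i)=u$ that is so large that $f^k$ maps $B_{\sigma\conc i}+\{\sigma\conc i\}$ into~$B_\tau$. The image of $B_{\sigma\conc i}$ is bounded by $f^k(\sigma\conc i)\in B_\tau$. So in the decomposition~\eqref{eq:blocks} of~$B_\tau$, there is a last summand $B_{\tau\conc j}+\{\tau\conc j\}$ that this image meets. A non-empty final segment of $B_{\sigma\conc i}$ is mapped into that summand. Its image avoids the top point~$\tau\conc j$, since $B_{\sigma\conc i}$ has no largest element. Thus $\tau\conc j$ is a walk with $\sigma\conc i\lhd\tau\conc j$. This yields $v(\tau)\to e(j)$ and $u\mathrel Re(j)$, as needed.

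Finally, take $x$ and $n_k$ as in~\eqref{eq:unbounded} and put $J=n_0+1$. For $n\geq J$ and any~$k$, the image of $B_{\langle n\rangle}$ under $f^k$ lies below~$f^k(x)$. So the rightmost summand $B_{\langle m\rangle}$ that it meets has index $m\geq n_k$. We get $\langle n\rangle\lhd\langle m\rangle$ and hence $r_n\mathrel Rr_m$. By~\eqref{eq:unbounded}, this gives infinitely many~$m$.
\end{proof}

We will also need that a finite set of vertices has an element of `maximal rank', in the following sense.

\begin{lemma}[$\ACA_0$]\label{lem:max}
Let $\preceq$ be a simulation on a well founded graph. Any finite non-empty set $F$ of vertices contains a $z$ such that no edge $y\to y'$ with $y\in F$ satisfies $z\preceq y'$.
\end{lemma}
\begin{proof}
The converse $\leftarrow$ of the edge relation is a simulation: given $u\leftarrow v$ and $u\to u'$, take $v'=u$. By induction on the length of chains, the transitive closure $\sqsubseteq$ of ${\preceq}\cup{\leftarrow}$ is a simulation as well. If the lemma fails, we find a sequence
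\begin{equation*}
z_0\preceq u_0\leftarrow z_1\preceq u_1\leftarrow z_2\preceq\ldots
\end{equation*}
with $z_i\in F$. Some vertex $z$ occurs twice among the~$z_i$, which gives an edge $z\to u$ with $z\sqsubseteq u$. Now whenever we have $z\sqsubseteq w$, there is an edge $w\to w'$ with $u\sqsubseteq w'$ and thus $z\sqsubseteq w'$. Starting at $w=u$, we obtain an infinite path.
\end{proof}

\section{Truth assignments and transfinite recursion}\label{sect:truth}

A transfinite recursion can be viewed as the evaluation of infinitary formulas. This idea also underlies Steel's reversal for clopen determinacy (see \cite[Section~V.8]{simpson}). We isolate the little syntax that is needed.

\begin{definition}
A system of formulas consists of a set $C\subseteq\NN$ that is partitioned into disjunctions and conjunctions, an involution $\neg$ of $C$ that exchanges the two classes, and a relation `$\chi$ is a part of~$\varphi$' on~$C$. We require that $\chi$ is a part of $\varphi$ precisely if $\neg\chi$ is a part of~$\neg\varphi$. A set $S\subseteq C$ is complete if it contains at least one of $\varphi$ and $\neg\varphi$ for each $\varphi\in C$. We put
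\begin{align*}
\Phi_k(S)={}&\{\varphi\,|\,\text{$\varphi$ is a disjunction with some part in $S$}\}\cup{}\\
&\{\varphi\,|\,\text{$\varphi$ is a conjunction and all its parts $\chi<k$ lie in $S$}\}
\end{align*}
and $\Phi(S)=\bigcap_{k\in\NN}\Phi_k(S)$.
\end{definition}

Note that $\Phi_k(S)$ grows with $S$ and shrinks as $k$ grows. Furthermore, \emph{if $S$ is complete, then so is~$\Phi(S)$}: when a disjunction has no part in~$S$, all parts of its negation lie in~$S$.

The next theorem provides a complete Hintikka set, though consistency is not demanded at this stage. In the proof, we develop finitely many formulas in parallel and take up the parts of a conjunction one by one. This is modelled on Shore's minimum operation on trees (see the account by J.~L.~Goh~\cite[Section~5]{goh}). In terms of ranks, the idea is as follows. If the development cannot go on forever, the best rank that can be achieved while deciding the first $k$ formulas stabilizes as $k$ grows. So the formulas that achieve the limit value form a complete set~$S$. But then $\Phi(S)$ is complete too, and it allows us to do better by one step.

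\begin{theorem}[$\ACA_0+\WWO$]\label{thm:hintikka}
Every system of formulas admits a complete set $H$ with $H\subseteq\Phi(H)$.
\end{theorem}
\begin{proof}
We define a graph. Its vertices of level $k$ are the pairs $(\Gamma,k)$ such that $\Gamma\subseteq C$ is finite and contains $\varphi$ or $\neg\varphi$ for each formula $\varphi<k$. Its edges are given by
\begin{equation*}
(\Gamma,k)\to(\Delta,k+1)\quad\Leftrightarrow\quad\Gamma\subseteq\Delta\cap\Phi_k(\Delta).
\end{equation*}
The union $H$ of the sets along an infinite path is complete. Each of its elements lies in $\Phi_k(H)$ for all large $k$ and hence in~$\Phi(H)$. So it suffices to refute the assumption that the graph is well founded.

Let us record how edges can be found:
\begin{equation}\label{eq:step}
\parbox{0.82\textwidth}{If $(\Gamma,k)$ is a vertex and $S$ is complete with $\Gamma\subseteq\Phi_k(S)$, then there is an edge $(\Gamma,k)\to(\Delta,k+1)$ with $\Delta\subseteq\Gamma\cup S$.}
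\end{equation}
To obtain~$\Delta$, we add finitely many elements of $S$ to~$\Gamma$: one part of each disjunction in~$\Gamma$, the parts $\chi<k$ of each conjunction in~$\Gamma$, and one of $\varphi$ and $\neg\varphi$ for each formula $\varphi\leq k$.

Call a vertex $(\Gamma,k)$ a root if $\Gamma$ is contained in $\{\varphi,\neg\varphi\,|\,\varphi\in C\text{ and }\varphi<k\}$. Each level has finitely many roots, and each complete set includes the first component of one of them. Apply Proposition~\ref{prop:sim} to an enumeration of the roots without repetitions. We get a simulation $R$ and a level $N$ such that every root of level $N$ is $R$-related to roots of arbitrarily high level. For any vertex $z$ and $k\in\NN$, put
\begin{equation*}
S(z,k)=\bigcup\{\Delta\,|\,z\mathrel R(\Delta,m)\text{ for some }m\geq k\}.
\end{equation*}
This set is complete when $z$ is a root of level~$N$. We define a second relation between vertices by
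\begin{equation*}
z\preceq(\Gamma,k)\quad\Leftrightarrow\quad S(z,k)\text{ is complete and }\Gamma\subseteq S(z,k)\cup\Phi(S(z,k)).
\end{equation*}

\begin{claim}
The relation $\preceq$ is a simulation.
\end{claim}
{\renewcommand{\qedsymbol}{$\diamond$}
\begin{proof}[Proof of the claim]
Assume $z\preceq(\Gamma,k)$ and $z\to z'$. We abbreviate $S=S(z,k)$ and $S'=S(z',k+1)$. Whenever we have $z\mathrel R(\Delta,m)$ with $m\geq k$, the simulation $R$ provides an edge $(\Delta,m)\to(\Delta',m+1)$ with $\Delta'\subseteq S'$. This shows
\begin{equation*}
S\subseteq S'\cap\Phi_k(S').
\end{equation*}
In particular, $S'$ is complete and we have $\Phi(S)\subseteq\Phi(S')\subseteq\Phi_k(S')$. From the inclusion $\Gamma\subseteq S\cup\Phi(S)$ we thus get both $\Gamma\subseteq\Phi_k(S')$ and $\Gamma\subseteq S'\cup\Phi(S')$. Now \eqref{eq:step} yields an edge $(\Gamma,k)\to(\Delta,k+1)$ with $\Delta\subseteq S'\cup\Phi(S')$, so that we have $z'\preceq(\Delta,k+1)$.
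\end{proof}}

\noindent Consider any root $z$ of level~$N$. The set $S=S(z,N+1)$ is complete, and hence so is~$\Phi(S)$. We may therefore pick a root $y=(\Gamma,N)$ with $\Gamma\subseteq\Phi(S)$. By~\eqref{eq:step}, there is an edge from $y$ to a vertex $y'=(\Delta,N+1)$ with $\Delta\subseteq S\cup\Phi(S)$. This means that we have $z\preceq y'$. As $z$ was arbitrary, the roots of level $N$ contradict Lemma~\ref{lem:max}.
\end{proof}

It remains to combine the previous results.

\begin{theorem}[$\RCA_0$; Freund and Manca~\cite{FM}]\label{thm:main}
Arithmetic transfinite recursion holds if and only if every weak well order is a well order.
\end{theorem}
\begin{proof}
The forward direction is given by Theorem~\ref{thm:forward} and Lemma~\ref{lem:shift}. For the converse, Proposition~\ref{prop:aca} puts $\ACA_0$ at our disposal. Consider a well order $X$ and an arithmetic formula $\theta(n,Y)$, possibly with parameters. We must find $Y\subseteq\NN\times X$ such that all $n\in\NN$ and $a\in X$ satisfy
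\begin{equation}\label{eq:atr}
(n,a)\in Y\ \Leftrightarrow\ \theta(n,Y^a),\quad\text{where}\quad Y^a=\{(m,b)\in Y\,|\,b<_Xa\}.
\end{equation}

We work in negation normal form, with $\neg$ defined by de~Morgan's laws. Let $C$ consist of the pairs $(a,\varphi)$ such that $a\in X$ and $\varphi$ arises from a subformula of $\theta$ or $\neg\theta$ by substituting numerals for the free number variables. Put $\neg(a,\varphi)=(a,\neg\varphi)$. The disjunctions are listed below, and the conjunctions are their negations, with the negated parts.
\begin{enumerate}[label=(\roman*)]
\item The pair $(a,\varphi_0\lor\varphi_1)$ has parts $(a,\varphi_0)$ and $(a,\varphi_1)$. The pair $(a,\exists x\,\varphi(x))$ has parts $(a,\varphi(n))$ for $n\in\NN$.
\item The pair $(a,t\in Y)$ has the single part $(b,\theta(m))$ if the value of $t$ is a pair $(m,b)$ with $b<_Xa$. Otherwise it has no parts.
\item If $\varphi$ is a false literal that does not mention~$Y$, then $(a,\varphi)$ has no parts.
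\end{enumerate}
Theorem~\ref{thm:hintikka} yields a complete set $H\subseteq\Phi(H)$ for this system.

If $H$ contains an element together with its negation, the same holds for some part of that element, since one of the two is a disjunction and the other a conjunction. Passing to a part either lowers $a$ or keeps $a$ and removes a connective or quantifier. This cannot happen infinitely often. Hence $H$ contains exactly one of $(a,\varphi)$ and $(a,\neg\varphi)$ in each case. We set
\begin{equation*}
Y=\{(n,a)\,|\,(a,\theta(n))\in H\}.
\end{equation*}
Then $(a,\varphi)\in H$ implies that $\varphi$ is true of~$Y^a$, by induction over the finitely many subformulas of $\theta$ and~$\neg\theta$. All cases follow from $H\subseteq\Phi(H)$. For a literal $t\notin Y$ where $t$ has value $(m,b)$ with $b<_Xa$, we also use that $(b,\neg\theta(m))\in H$ excludes $(m,b)\in Y$. Applied to $\theta(n)$ and $\neg\theta(n)$, this gives the two directions of~\eqref{eq:atr}.
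\end{proof}

We end with a comment on Fra\"iss\'e's conjecture, which is a theorem of R.~Laver~\cite{laver}.

\begin{remark}
The conjecture states that in any infinite sequence of countable linear orders, some member embeds into a later one. Applied to the initial segments that are determined by a descending sequence, it yields $\WWO$, as observed in \cite[Proposition~1.3]{FM}. Since Shore's theorem has not been used above, Sections~\ref{sect:sim} and~\ref{sect:truth} also give a new proof that Fra\"iss\'e's conjecture implies arithmetic transfinite recursion over~$\RCA_0$. They do not recover the sharper result of~\cite{shore}, in which the conjecture is assumed for well orders only.
\end{remark}

\end{document}
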